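\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CAP}{\mathrm{CAP}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\overline{\otimes}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Splitting and admissibility]{Splitting for arbitrary quantum semigroups and the admissibility conjecture}
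\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Jacobs--de~Leeuw--Glicksberg splitting theorem of Runde and Viselter for every state-preserving action of every Hopf--von Neumann algebra, and we characterize both summands. All finite-dimensional sub-representations that arise from such actions turn out to be admissible. This is special to actions: we construct a locally compact quantum group with a two-dimensional unitary co-representation that is not admissible, which disproves the admissibility conjecture.
\end{abstract}
\maketitle

\section*{Introduction}

The theorem of Jacobs, de~Leeuw and Glicksberg \cite{Jac,dLG} separates the almost periodic vectors of a semigroup of operators from the weakly mixing ones. When the semigroup comes from a state-preserving action on a von Neumann algebra $N$, one would like $N$ itself to split. Niculescu, Str\"oh and Zsid\'o \cite{NSZ} achieved this for a single endomorphism, by means of a conditional expectation. Runde and Viselter \cite{RV} treated actions of a quantum semigroup $\G$, that is, of a Hopf--von Neumann algebra. For amenable and co-amenable $\G$ they showed that the completely almost periodic operators form a von Neumann algebra $N^{\CAP}$. They obtained the expectation onto $N^{\CAP}$ when, in addition, $\G$ is a locally compact quantum group (LCQG) or has invariant means resembling hypertraces. Viselter \cite{Vis} then described its kernel for LCQGs. At the Hilbert space level, Das and Daws \cite{DD} proved a splitting theorem for Kac algebras that needs no amenability.

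Here we remove every hypothesis on $\G$. We also simplify the definition of the almost periodic part. In \cite{RV} it is built from finite-dimensional co-representations that are \emph{admissible}, meaning unitary with invertible transpose. We show that this restriction is vacuous for actions. It is natural to expect the same for all unitary co-representations of LCQGs. This is the \emph{admissibility conjecture}, implicit in So\l tan's work \cite{Sol} and stated by Daws \cite[Conjecture 7.2]{Daws}. It is known to fail for quantum semigroups \cite[Example 4.1]{Wang}. It holds for Kac algebras and for compact and discrete quantum groups \cite{Sol,Daws}, and Das, Daws and Salmi \cite{DDS} proved it for unimodular LCQGs. We show that it is false in general.

After fixing notation in \S\ref{sec:prelim}, we set up in \S\ref{sec:avg} the averaging that replaces amenability. In \S\ref{sec:split} we prove automatic admissibility (Theorem \ref{thm:adm}) and the splitting theorem (Theorem \ref{thm:split}). In \S\ref{sec:wm} we identify the kernel of the expectation (Theorem \ref{thm:wm}) and characterize $N^{\CAP}$ by compactness of orbits (Theorem \ref{thm:compact}). Both descriptions are two-sided. Example \ref{ex} shows that they cannot be made one-sided, even under the standing hypothesis of \cite{RV}. Whether they can for LCQGs is left open. The counterexample to the admissibility conjecture is Theorem \ref{thm:counter}, and the quantum group it uses is constructed in the appendix.

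\section{Preliminaries and notation}\label{sec:prelim}

We write $\odot$ and $\vot$ for the algebraic and the von Neumann algebraic tensor products. A \emph{Hopf--von Neumann algebra} $\G=(M,\Delta)$ is a von Neumann algebra $M$ with a co-associative normal unital $*$-homomorphism $\Delta:M\to M\vot M$. Its predual carries the convolution $\theta*\theta'=(\theta\ot\theta')\Delta$. For LCQGs we refer to \cite{KV}.

A \emph{co-representation} on a Hilbert space $H_Y$ is an element $Y\in B(H_Y)\vot M$ with $(\id\ot\Delta)Y=Y_{12}Y_{13}$. The operators $Y_\theta:=(\id\ot\theta)Y$ satisfy $Y_\theta Y_{\theta'}=Y_{\theta*\theta'}$. The \emph{coefficients} of $Y$ are the elements $(\omega_{\xi,\eta}\ot\id)Y$. The tensor product of $Y$ and $Y'$ is $Y_{13}Y'_{23}$, and $Y^{\ot n}$ denotes a tensor power. A closed subspace is \emph{invariant} if all $Y_\theta$ preserve it, and \emph{reducing} if its orthogonal complement is invariant too.

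For $\xi\in H_Y$ let $\xi\ot1$ be the operator $v\mapsto\xi\ot v$. We call $\xi$ \emph{invariant} if $Y(\xi\ot1)=\xi\ot1$. If $Y$ is a contraction, this is equivalent to $Y_\theta\xi=\xi$ for all normal states $\theta$, and it implies $Y^*(\xi\ot1)=\xi\ot1$. A finite-dimensional co-representation $u=(u_{ij})$ is \emph{admissible} if it is unitary and $u^{\mathrm t}=(u_{ji})$ is invertible.

\medskip\noindent\textbf{Standing hypothesis.} In \S\S\ref{sec:avg}--\ref{sec:wm}, $\G$ is an arbitrary Hopf--von Neumann algebra. We fix an action of $\G$ on a von Neumann algebra $N$, that is, a normal unital $*$-homomorphism $\alpha:N\to N\vot M$ with $(\alpha\ot\id)\alpha=(\id\ot\Delta)\alpha$. We also fix a faithful normal state $\omega$ of $N$ with $(\omega\ot\id)\alpha=\omega(\cdot)1$.

\medskip
Let $(H,\Gamma)$ be the GNS construction of $\omega$. The formula
\[
U(\Gamma(a)\ot v)=\alpha(a)(\Gamma(1)\ot v)
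\]
defines an isometric co-representation $U$ on $H$, and $U_\theta\Gamma(a)=\Gamma((\id\ot\theta)\alpha(a))$. Put $x_{\zeta,\eta}:=(\omega_{\zeta,\eta}\ot\id)U$, and let $C(\zeta)$ be the norm closure of $\{x_{\zeta,\eta}:\eta\in H\}$. The functionals $\langle\Gamma(\cdot),\eta\rangle$ are norm dense in $N_*$. Hence $C(\Gamma(a))$ is the closure of $\{(\rho\ot\id)\alpha(a):\rho\in N_*\}$, and
\begin{equation}\label{eq:star}
C(\Gamma(a))^*=C(\Gamma(a^*))\qquad(a\in N).
\end{equation}

\begin{defn}[{\cite[Definition 3.7]{RV}}]
The space $H^{\CAP}$ is the closed span of the finite-dimensional invariant subspaces on which $U$ restricts to an admissible co-representation. Further, $N^{\CAP}:=\Gamma^{-1}(H^{\CAP})$.
\end{defn}

We use Takesaki's theorem \cite{Tak} in the following form. A von Neumann subalgebra $N_0\subseteq N$ is the range of an $\omega$-preserving conditional expectation $E$ if and only if the modular group $\sigma^\omega$ preserves $N_0$. In that case $E$ is unique, normal and faithful, and $\Gamma E=P\Gamma$, where $P$ is the projection onto $\overline{\Gamma(N_0)}$.

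\section{Averaging without amenability}\label{sec:avg}

The first lemma is the Alaoglu--Birkhoff theorem \cite{AB}.

\begin{lem}\label{lem:AB}
Let $\Sigma$ be a non-empty convex set of normal states of $M$ that is closed under convolution, and let $\mathcal Y$ be a set of contractive co-representations. Let $P_Y$ be the projection onto $\bigcap_{\theta\in\Sigma}\ker(Y_\theta-1)$. There is a net $(m_\nu)$ in $\Sigma$ such that $Y_{m_\nu}\to P_Y$ strongly for every $Y\in\mathcal Y$.
\end{lem}
\begin{proof}
By taking finite direct sums, it suffices to show for one $Y$ and one $\xi$ that $P_Y\xi$ lies in the closure of $\{Y_\theta\xi:\theta\in\Sigma\}$. This closure is convex and stable under the contractions $Y_\theta$, so they fix its element $\eta$ of least norm. A contraction and its adjoint have the same fixed vectors, whence $P_YY_\theta=P_Y$. Thus $\eta=P_Y\eta=P_Y\xi$.
\end{proof}

Outside the appendix, $\Sigma$ is the set of all normal states, so $P_Y$ projects onto the invariant vectors. Part (a) below is a variant of \cite[Theorem 2.2]{RV}. Part (b) uses the argument of Kov\'acs and Sz\H{u}cs \cite{KS}.

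\begin{lem}\label{lem:bounded}
\begin{enumerate}
\item Let $w\in M_n\ot M$ be a contractive co-representation, and let $Y=w_{13}U_{23}$, acting on $\C^n\ot H=H^n$. Then $P_Y$ maps $\Gamma(N)^n$ into itself.
\item The algebra $N^\alpha=\{a\in N:\alpha(a)=a\ot1\}$ is invariant under $\sigma^\omega$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) View $b\in N^n$ as a column. Then $Y_{m_\nu}\Gamma(b)=\Gamma(b_\nu)$, where $b_\nu$ is obtained by applying $m_\nu$ to the last leg of $w_{13}(\id\ot\alpha)(b)$. Since $\|b_\nu\|\le\|b\|$, the net $(b_\nu)$ has a weak$^*$ cluster point $b'$, and $\Gamma(b')=P_Y\Gamma(b)$.

(b) Take $w=1$ in (a). The unital completely positive maps $(\id\ot m_\nu)\alpha$ converge pointwise weak$^*$ to a map $E_0$ with $\Gamma E_0=P_U\Gamma$. This is an $\omega$-preserving conditional expectation onto $N^\alpha$, so Takesaki's theorem applies.
\end{proof}

Although $\G$ need not have an invariant mean, the coefficients of $U$ always do. The construction follows Das and Daws \cite{DD}.

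\begin{prop}\label{prop:mean}
The closed span $A$ of the coefficients of $U^{\ot n}$, $n\ge0$, is a unital $C^*$-algebra. It has a unique state $m$ such that
\[
m((\theta\ot\id)\Delta(x))=m(x)=m((\id\ot\theta)\Delta(x))
\]
for all $x\in A$ and all normal states $\theta$. For $Y=U^{\ot n}$ we have $m((\omega_{\xi,\eta}\ot\id)Y)=\langle P_Y\xi,\eta\rangle$.
\end{prop}
\begin{proof}
Clearly $A$ is an algebra, and it is self-adjoint by \eqref{eq:star}. Apply Lemma \ref{lem:AB} to the tensor powers of $U$. The states $m_\nu$ converge on $A$ to a state $m$ given by the stated formula. For $x=(\omega_{\xi,\eta}\ot\id)Y$ we have
\[
(\id\ot\theta)\Delta(x)=(\omega_{Y_\theta\xi,\eta}\ot\id)Y,\qquad
(\theta\ot\id)\Delta(x)=(\omega_{\xi,Y_\theta^*\eta}\ot\id)Y.
\]
Invariance follows from $P_YY_\theta=Y_\theta P_Y=P_Y$. The first formula also shows that $(\id\ot m_\nu)\Delta(x)\to m(x)1$ in norm, which gives uniqueness.
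\end{proof}

\section{The splitting theorem}\label{sec:split}

Consider the unital $*$-subalgebra
\[
\cF:=\{a\in N:\alpha(a)\in N\odot M\}.
\]
For $a\in\cF$, the space $\C a+\{(\id\ot\theta)\alpha(a):\theta\in M_*\}$ is finite dimensional, and its image under $\Gamma$ is invariant under $U$. Choosing an orthonormal basis of this image, we see that $a$ lies in the span of elements $c_1,\dots,c_n$ as in the next lemma.

\subsection{Automatic admissibility}

\begin{lem}\label{lem:mu}
Let $c_1,\dots,c_n\in N$ be linearly independent, and let $u\in M_n\ot M$ be an isometry with $\alpha(c_j)=\sum_ic_i\ot u_{ij}$. Then $\mu(e_{ik}):=\omega(c_ic_k^*)$ defines a faithful positive functional on $M_n$, and
\begin{equation}\label{eq:mu}
(\mu\ot\id)(u(T\ot1)u^*)=\mu(T)1\qquad(T\in M_n).
\end{equation}
Moreover, $u$ is unitary and $u^{\mathrm t}$ has a right inverse.
\end{lem}
\begin{proof}
For $t\in\C^n$ we have $\mu(tt^*)=\omega(cc^*)$ with $c=\sum t_ic_i$, so $\mu$ is positive and faithful. Applying $\omega\ot\id$ to $\alpha(c_jc_l^*)$ gives
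\[
\sum_{i,k}\mu(e_{ik})u_{ij}u_{kl}^*=\mu(e_{jl})1,
\]
which is \eqref{eq:mu}. With $T=1$ we get $(\mu\ot\id)(1-uu^*)=0$, so $uu^*=1$. The same identity reads $u^{\mathrm t}\Lambda\bar u=\Lambda$, where $\bar u=(u_{ij}^*)$ and $\Lambda=(\mu(e_{ik}))$. Since $\Lambda$ is invertible, $u^{\mathrm t}$ has a right inverse.
\end{proof}

\begin{thm}\label{thm:adm}
Every finite-dimensional invariant subspace $H'$ of $H$ is reducing and is contained in $\overline{\Gamma(\cF)}$. The restriction of $U$ to $H'$ is admissible.
\end{thm}
\begin{proof}
Suppose first that $H'$ is a minimal non-zero invariant subspace, and let $u\in B(H')\ot M$ be the restriction of $U$. It is an isometry. Hence
\[
\phi(T):=m\bigl((\tau\ot\id)(u^*(T\ot1)u)\bigr),
\]
where $\tau$ is the normalized trace, defines a state on $B(H')$. The invariance of $m$ gives
\begin{equation}\label{eq:phi}
(\phi\ot\id)(u^*(T\ot1)u)=\phi(T)1.
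\end{equation}
Let $s$ be the support of $\phi$. Taking $T=1-s$ shows that $((1-s)\ot1)u(s\ot1)=0$. So the range of $s$ is invariant, and $s=1$ by minimality.

Choose an orthonormal basis $\zeta_1,\dots,\zeta_n$ of $H'$ in which $\phi$ has density $Q=\operatorname{diag}(Q_j)$. Then \eqref{eq:phi} becomes
\begin{equation}\label{eq:Q}
\sum_jQ_ju_{ij}^*u_{kj}=\delta_{ik}Q_i1.
\end{equation}
Thus $\bar uQu^{\mathrm t}=Q$, and $u^{\mathrm t}$ has a left inverse. Also, $w_{ij}:=Q_i^{-1/2}u_{ij}^*Q_j^{1/2}$ defines a co-isometric co-representation $w$. By \eqref{eq:Q}, the vector $(Q_j^{1/2}\zeta_j)_j\in H^n$ is invariant under $w_{13}U_{23}$. By Lemma \ref{lem:bounded}(a), it is a limit of invariant vectors $\xi=(Q_j^{1/2}\Gamma(c_j))_j$ with $c_j\in N$.

For such a $\xi$, the contraction $w_{13}$ is isometric on the range of $U_{23}(\xi\ot1)$. Therefore $U_{23}(\xi\ot1)=w_{13}^*(\xi\ot1)$. As $\Gamma(1)$ is separating for $N$, this says that
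\[
\alpha(c_j)=\sum_ic_i\ot u_{ij}.
\]
Hence $c_j\in\cF$, and $H'\subseteq\overline{\Gamma(\cF)}$. Once the $\Gamma(c_j)$ are close to the $\zeta_j$, they are linearly independent. Lemma \ref{lem:mu} then shows that $u$ is unitary and that $u^{\mathrm t}$ has a right inverse as well. So $u$ is admissible. Since $U$ is isometric and $u$ is onto, $H'$ is reducing.

It follows by induction that a general $H'$ is an orthogonal sum of minimal invariant subspaces, which completes the proof.
\end{proof}

\subsection{The conditional expectation}

\begin{thm}\label{thm:split}
For every state-preserving action as in the standing hypothesis, the following hold.
\begin{enumerate}
\item $H^{\CAP}=\overline{\Gamma(\cF)}$, and this is the closed span of all finite-dimensional invariant subspaces of $H$.
\item $N^{\CAP}=\cF''$, and this von Neumann algebra is invariant under $\sigma^\omega$.
\item There is a unique $\omega$-preserving conditional expectation $E^{\CAP}$ from $N$ onto $N^{\CAP}$. It is normal and faithful, and
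\[
\Gamma E^{\CAP}=P^{\CAP}\Gamma,\qquad \alpha E^{\CAP}=(E^{\CAP}\ot\id)\alpha,
\]
where $P^{\CAP}$ is the projection onto $H^{\CAP}$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) follows from Theorem \ref{thm:adm} and the remark at the start of this section.

We claim that $\sigma_t^\omega(\cF)\subseteq\cF$, and we prove it by a matrix trick in the style of Connes. Let $c_j,u,\mu$ be as in Lemma \ref{lem:mu}. Index the matrices in $M_{n+1}$ by $0,\dots,n$. Put $\tilde u=1\oplus u$, and let $\tilde\mu=1\oplus\mu$ be the corresponding block diagonal functional. The formula
\[
\tilde\alpha(y)=\tilde u_{13}(\id\ot\alpha)(y)\tilde u_{13}^*
\]
defines an action of $\G$ on $M_{n+1}\ot N$. By \eqref{eq:mu}, it preserves the faithful normal positive functional $\tilde\mu\ot\omega$.

The element $y=\sum_je_{0j}\ot c_j$ satisfies $(\id\ot\alpha)(y)=y_{12}\tilde u_{13}$ and $\tilde u_{13}y_{12}=y_{12}$. So $\tilde\alpha$ fixes $y$. By Lemma \ref{lem:bounded}(b), it also fixes $y'=(\sigma_t^{\tilde\mu}\ot\sigma_t^\omega)(y)$. Thus $(\id\ot\alpha)(y')=\tilde u_{13}^*y'_{12}\tilde u_{13}$, and all entries of $y'$ lie in $\cF$. Each $\sigma_t^\omega(c_j)$ is a linear combination of these entries. This proves the claim.

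Takesaki's theorem now gives an expectation $E^{\CAP}$ onto $\cF''$, and $\Gamma E^{\CAP}=P^{\CAP}\Gamma$ by (a). In particular, $\Gamma(a)\in H^{\CAP}$ if and only if $a\in\cF''$. Finally, $H^{\CAP}$ is reducing by Theorem \ref{thm:adm}. So $P^{\CAP}$ commutes with every $U_\theta$, which gives the last identity.
\end{proof}

\section{Weak mixing and compact orbits}\label{sec:wm}

Classically, a vector is weakly mixing when its coefficients vanish in mean square. The state $m$ of Proposition \ref{prop:mean} need not be a trace, so this condition has two versions. They define the closed subspaces
\begin{align*}
H^{\col}&:=\{\zeta\in H:m(x^*x)=0\text{ for all }x\in C(\zeta)\},\\
H^{\row}&:=\{\zeta\in H:m(xx^*)=0\text{ for all }x\in C(\zeta)\}.
\end{align*}

\begin{thm}\label{thm:wm}
We have $H\ominus H^{\CAP}=H^{\col}+H^{\row}$. Thus $E^{\CAP}(a)=0$ if and only if $\Gamma(a)\in H^{\col}+H^{\row}$.
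\end{thm}
\begin{proof}
Let $H'$ be a minimal finite-dimensional invariant subspace, with $\zeta_j,u,\mu$ as in the proof of Theorem \ref{thm:adm}. Given $\zeta\in H$, put $t_j=\langle\zeta,\zeta_j\rangle$. Since $H'$ is reducing, $x_i:=x_{\zeta,\zeta_i}=\sum_ju_{ij}t_j$. Hence
\[
\sum_ix_i^*x_i=\|t\|^21,\qquad\sum_{i,k}\mu(e_{ik})x_ix_k^*=\mu(tt^*)1.
\]
Applying $m$ shows that $t=0$ if $\zeta\in H^{\col}$ or $\zeta\in H^{\row}$. So both spaces lie in $H_0:=H\ominus H^{\CAP}$.

For the converse, restrict $U$ to the reducing subspace $H_0$. Let $P$ be the projection onto the invariant vectors of $U^{\ot2}$ in $H_0\ot H_0$. Let $H_1$ and $H_2$ be the smallest closed subspaces of $H_0$ such that the range of $P$ lies in $H_1\ot H_2$. We claim that
\begin{equation}\label{eq:perp}
H_1\perp H_2.
\end{equation}
Take invariant vectors with Schmidt decompositions $\xi=\sum_rs_r\,a_r\ot b_r$ and $\xi'=\sum_ts'_t\,a'_t\ot b'_t$. The maps $1\ot\xi'$ and $\xi\ot1$ from $H_0$ to $H_0^{\ot3}$ intertwine $U$ with $U^{\ot3}$. Their adjoints intertwine $U^{\ot3}$ with $U$, because $\xi$ and $\xi'$ are also fixed by the adjoint of $U^{\ot2}$. Hence $Z:=(\xi^*\ot1)(1\ot\xi')$ and $Z^*$ both commute with every $U_\theta$. Now
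\[
Z\zeta=\sum_{r,t}s_rs'_t\langle\zeta,a_r\rangle\langle a'_t,b_r\rangle b'_t,
\]
so $Z$ is Hilbert--Schmidt. An eigenspace of $Z^*Z$ for a non-zero eigenvalue would be a finite-dimensional invariant subspace of $H_0$, contrary to Theorem \ref{thm:split}(a). Thus $Z=0$, that is, $a'_t\perp b_r$ for all $r,t$. This proves \eqref{eq:perp}.

The space $\ker E^{\CAP}$ is self-adjoint, and $\Gamma(\ker E^{\CAP})$ is dense in $H_0$. So by \eqref{eq:star}, the closed span of the coefficients of vectors in $H_0$ is self-adjoint. For $\zeta,\zeta'\in H_0$ we have
\[
m(x_{\zeta,\eta}x_{\zeta',\eta'})=\langle P(\zeta\ot\zeta'),\eta\ot\eta'\rangle.
\]
This vanishes if $\zeta\perp H_1$ or $\zeta'\perp H_2$. Therefore
\begin{equation}\label{eq:incl}
H_0\ominus H_1\subseteq H^{\row},\qquad H_0\ominus H_2\subseteq H^{\col}.
\end{equation}
By \eqref{eq:perp}, $H_1\subseteq H^{\col}$, and so $H_0=H^{\col}+H^{\row}$.
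\end{proof}

If $m$ is a trace, for instance if $M$ is commutative, then $H^{\col}=H^{\row}$ and we recover the classical criterion.

We turn to compactness. Fix an orthonormal basis $(\eta_i)$ of $H$. The series $\sum_ix_{\zeta,\eta_i}^*x_{\zeta,\eta_i}$ always converges weakly to $\|\zeta\|^21$. Let $\cK$ be the set of those $\zeta$ for which it converges in norm. Equivalently, $\zeta\in\cK$ when $U(\zeta\ot1)$ is a norm limit of elements of $H\odot M$. This is the quantum form of a relatively compact orbit, and it is proposed in \cite[\S3.2]{RV} as the ideal definition of almost periodicity. The set $\cK$ is a closed subspace that contains $H^{\CAP}$.

\begin{thm}\label{thm:compact}
An operator $a\in N$ belongs to $N^{\CAP}$ if and only if both $\Gamma(a)$ and $\Gamma(a^*)$ belong to $\cK$.
\end{thm}
\begin{proof}
Necessity is clear. For sufficiency, subtract $E^{\CAP}(a)$ and assume that $\zeta:=\Gamma(a)\in H_0$. The seminorm on $H$ given by
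\[
\|\xi\|_m^2:=\sum_im(x_{\xi,\eta_i}^*x_{\xi,\eta_i})
\]
is dominated by the norm. It equals the norm on $\cK$ and vanishes on $H^{\col}$. Let $\zeta_2$ be the projection of $\zeta$ onto $H_2$. By \eqref{eq:incl},
\[
\|\zeta\|=\|\zeta\|_m=\|\zeta_2\|_m\le\|\zeta_2\|.
\]
So $\zeta\in H_2$, and $\zeta\in H^{\row}$ by \eqref{eq:perp} and \eqref{eq:incl}. Then $\Gamma(a^*)\in H^{\col}$ by \eqref{eq:star}. Hence $\|\Gamma(a^*)\|=\|\Gamma(a^*)\|_m=0$, and $a=0$.
\end{proof}

The following example borrows the infinite product used by De Commer \cite{DC}.

\begin{example}\label{ex}
There are an amenable, co-amenable $\G$ with a normal co-unit, a state-preserving action, and an operator $b\ne0$ such that $E^{\CAP}(b)=0$ and $\Gamma(b)\in\cK$. In particular, $\cK\ne H^{\CAP}$ and $H\ominus H^{\CAP}\ne H^{\col}$.

Let $q_k=2^{-k}$. Let $r_n$ be the restriction map from $\bigotimes_{k\ge1}C(SU_{q_k}(2))$ onto its first $n$ factors, given by the co-units of the other factors. Take the direct sum of all cyclic representations that factor through some $r_n$, and let $M$ be the von Neumann algebra it generates. Factoring through some $r_n$ is stable under tensor products, so the co-multiplication extends normally to $M$. The co-unit is a unit of $M_*$, and it acts as the identity in the action defined below. Let $h_n\in M_*$ be the Haar state of the first $n$ factors. If $\theta$ factors through $r_n$, then $\theta*h_n=h_n*\theta=\theta(1)h_n$. Hence every weak$^*$ cluster point of $(h_n)$ is an invariant mean, and it restricts to $m$ on $A$.

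Let $u^{(k)}$ be the fundamental co-representation of the $k$th factor, written in the standard basis $f_0,f_1$. Conjugation by $u^{(k)}$ preserves the state with density proportional to $\operatorname{diag}(1,q_k^2)$. The Haar state of $u_{00}^{(k)*}u_{00}^{(k)}$ is $q_k^2/(1+q_k^2)$. The space $\mathcal E=\bigotimes_k(\C^2,f_0)$ has a basis $(f_F)$ indexed by the finite sets $F$ of positive integers. The tensor products of $u^{(1)},\dots,u^{(n)}$ are eventually constant in each summand defining $M$. So they converge to a unitary co-representation $u$ on $\mathcal E$. Conjugation by $u$ preserves the faithful normal state $\mu$ whose density is diagonal, with entries $\mu_F$ proportional to $\prod_{k\in F}q_k^2$.

Let $\G$ act on $N=B(\C\oplus\mathcal E)$ by conjugation with $1\oplus u$, and put $\omega=\frac12(1\oplus\mu)$. Let $a_F$ be the matrix unit that sends $1\in\C$ to $f_F$. Then $\alpha(a_\emptyset)=\sum_Fa_F\ot u_{F\emptyset}$, and
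\[
h_n(u_{F\emptyset}^*u_{F\emptyset})\le\prod_{k\le n,\ k\notin F}q_k^2\longrightarrow0.
\]
Thus $\Gamma(a_\emptyset)\in H^{\col}$, and $b:=a_\emptyset^*$ lies in $\ker E^{\CAP}$. On the other hand, $\alpha(b)=\sum_Fa_F^*\ot u_{F\emptyset}^*$. The vectors $\Gamma(a_F^*)$ are orthogonal, and their squared norms $\mu_F/2$ are summable. Hence $\Gamma(b)\in\cK$.
\end{example}

\begin{problem}
Is $\cK=H^{\CAP}$ for every state-preserving action of a LCQG?
\end{problem}

\section{A non-admissible co-representation}\label{sec:counter}

We now show that Theorem \ref{thm:adm} does not extend to general unitary co-representations of LCQGs.

\begin{thm}\label{thm:counter}
There is a LCQG with an irreducible two-dimensional unitary co-representation whose transpose is not invertible.
\end{thm}

Dimension two is the least possible. By Theorem \ref{thm:adm}, this co-representation occurs in no state-preserving action. The example exploits the fact that $SU(2)$ and $SU_q(2)$ have the same fusion rules but different quantum dimensions.

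\subsection{Data and models}

Let $K=SU(2)$, and let $\pi_k$, $k\ge0$, be its irreducible representation of dimension $k+1$. We regard $K$ as a group of unitaries in its von Neumann algebra $D=\prod_kM_{k+1}$, whose co-multiplication is $\Delta_1(s)=s\ot s$. The algebraic direct sum $\cD=\bigoplus_kM_{k+1}$ consists of the elements $\int_Kf(s)s\,ds$ with $f$ a trigonometric polynomial. Let $p_k$ be its minimal central projections. The functional $\Tr=\sum_k(k+1)\tr\circ\pi_k$ on $\cD$, where $\tr$ is the non-normalized trace, is left and right invariant under $\Delta_1$.

\begin{defn}
A \emph{datum} consists of a Hilbert space $L$ with an orthonormal basis $(e_i)_{i\in I}$, an involution $i\mapsto\bar i$ of $I$, numbers $\kappa_i>0$ with $\kappa_{\bar i}=\kappa_i^{-1}$, and a unitary representation $\ell$ of $K$ on $L$. We require that:
\begin{enumerate}
\item every $\pi_k$ occurs in $\ell$ with finite non-zero multiplicity;
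\item each $e_i$ lies in an isotypic component, say that of $\pi_{k(i)}$;
\item $\ell(s)_{ij}=0$ unless $\kappa_i=\kappa_j$.
\end{enumerate}
A \emph{model} of the datum is a pair $(\rho,X)$, where $\rho$ is a unitary representation of $K$ on a Hilbert space $\mathcal V$ and $X=(x_{ij})\in B(L\ot\mathcal V)$ is a unitary with
\begin{gather}
x_{ij}^*=\kappa_i\kappa_j^{-1}x_{\bar i\bar j},\label{eq:R1}\\
X(\ell(s)\ot\rho(s))=(\ell(s)\ot1)X\qquad(s\in K).\label{eq:R2}
\end{gather}
\end{defn}

An \emph{algebraic quantum group} is a multiplier Hopf $*$-algebra with a non-zero positive left invariant functional \cite{VD,KVD}. The next result is proved in the appendix.

\begin{thm}\label{thm:aqg}
Suppose that a datum has a model of the form $(\pi_1,X^0)$. Then there is an algebraic quantum group $\cB$ that is generated by elements $x_{ij}$, contains $\cD$, and has the following properties.
\begin{enumerate}
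\item Its antipode satisfies $S^2|_{\cD}=\id$ and $S^2(x_{ij})=(\kappa_j/\kappa_i)^2x_{ij}$.
\item There is a $*$-homomorphism $\pi:\cB\to M_2$ with $\pi|_{\cD}=\pi_1$ and $\pi(x_{ij})=x^0_{ij}$.
\end{enumerate}
\end{thm}

\subsection{A two-dimensional model}

Fix $q\in(0,1)$ and put $[n]=(q^{-n}-q^n)/(q^{-1}-q)$. The dual of $SU_q(2)$ is the same algebra $D$ with another co-multiplication $\Delta_q$. It has co-unit $\pi_0$ and the same fusion rules as $\Delta_1$. The projection $e=(\pi_1\ot\pi_1)\Delta_q(p_0)$ has rank one. Let $r\in\C^2\ot\C^2$ be a unit vector in its range. We use the standard partial trace formula of the Temperley--Lieb category (see \cite[Chapter 2]{NT}): for $n=k\pm1$,
\begin{equation}\label{eq:TL}
(\omega_r\ot\id)\bigl(1\ot(\pi_1\ot\pi_k)\Delta_q(p_n)\bigr)=\frac{[n+1]}{[2][k+1]}\,1.
\end{equation}
Here $\omega_r$ acts on the first two legs. The case $k=1$, $n=0$ gives
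\begin{equation}\label{eq:Jones}
(e\ot1)(1\ot e)(e\ot1)=[2]^{-2}\,e\ot1.
\end{equation}

Put $\cL=M_2\ot\cD$, and define the $*$-homomorphisms
\[
\iota=(\pi_1\ot\id)\Delta_q:\cD\to\cL,\qquad
\gamma_z=(\id\ot\pi_1)\Delta_z:\cD\to\cD\ot M_2\quad(z=1,q).
\]
We extend them to $D$. Since the fusion rules agree, there is a unitary $\Omega\in D\ot M_2$ with $\gamma_1=\Omega\gamma_q(\cdot)\Omega^*$. Define
\[
\mathbb E:=(\omega_r\ot\id)(\id\ot\iota):\cL\to\cD,\qquad\psi:=\Tr\circ\,\mathbb E.
\]
Co-associativity of $\Delta_q$ and invariance of $r$ give, for $a,b\in D$ and $y\in\cL$,
\begin{equation}\label{eq:E}
\begin{gathered}
(\id\ot\gamma_q)\iota=(\iota\ot\id)\gamma_q,\qquad
\mathbb E(\iota(a)y\iota(b))=a\mathbb E(y)b,\\
(\mathbb E\ot\id)(\id\ot\gamma_q)=\gamma_q\mathbb E.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:psi}
Let $g_k=(k+1)/[k+1]$ and $g=\sum_kg_kp_k$. On the block $M_2\ot M_{n+1}$ of $\cL$ we have
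\[
\psi(y)=\frac{[n+1]}{[2]}\tr(\iota(g)y).
\]
\end{lem}
\begin{proof}
Only the blocks $k=n\pm1$ of $\mathbb E(y)$ can be non-zero. For such $k$, let $v:\C^{n+1}\to\C^2\ot\C^{k+1}$ be an isometric $SU_q(2)$-intertwiner. Then $\pi_k(\mathbb E(y))=T^*yT$, where
\[
T=(1\ot v^*)(r\ot1):\C^{k+1}\to\C^2\ot\C^{n+1}.
\]
This $T$ is an intertwiner, and $T^*T$ is the scalar in \eqref{eq:TL}. So $TT^*$ is that scalar times the restriction of $\iota(p_k)$ to the block. Now sum $(k+1)\tr(TT^*y)$ over $k$.
\end{proof}

Let $L$ be the GNS space of the faithful functional $\psi$, and put $\ell(s)y=\iota(s)y$. In each block of $\cL$ choose matrix units for which the projections $\iota(p_k)$ are diagonal. Let $(e_i)$ be all these matrix units, normalized in $L$, and let $e_{\bar i}$ be the one proportional to $e_i^*$. Define $k(i)$ by $\iota(p_{k(i)})e_i=e_i$. By Lemma \ref{lem:psi}, $(e_i)$ is an orthonormal basis, and
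\begin{equation}\label{eq:kappa}
e_i^*=\kappa_ie_{\bar i},\qquad\iota(g)e_i=\kappa_i^2\,e_i\,\iota(g),\qquad\text{where }\kappa_i^2:=g_{k(i)}/g_{k(\bar i)}.
\end{equation}
Left multiplication by $\iota(s)$ changes neither $k(i)$ nor $k(\bar i)$. The multiplicity of $\pi_k$ in $\ell$ is $\sum_{n=k\pm1}2(n+1)=4(k+1)$. Hence we have a datum.

Put $\Omega'=(\iota\ot\id)(\Omega)$, and define a $*$-homomorphism $\beta:\cL\to\cL\ot M_2$ by
\[
\beta(y)=\Omega'\,(\id\ot\gamma_q)(y)\,\Omega'^*.
\]
Write $\beta(e_j)=\sum_ie_i\ot v_{ij}$ with $v_{ij}\in M_2$.

\begin{lem}\label{lem:model}
With $x^0_{ij}=v_{ji}^*$, the pair $(\pi_1,X^0)$ is a model.
\end{lem}
\begin{proof}
By \eqref{eq:E}, we have $\beta\iota=(\iota\ot\id)\gamma_1$ and $(\mathbb E\ot\id)\beta=\gamma_1\mathbb E$. The second identity and the invariance of $\Tr$ give $(\psi\ot\id)\beta=\psi(\cdot)1$. Thus $V=(v_{ij})$ is an isometry on $L\ot\C^2$. The first identity gives
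\[
V(\ell(s)\ot1)=(\ell(s)\ot\pi_1(s))V.
\]
In both representations here, $\pi_k$ has the finite multiplicity $8(k+1)$. So $V$ is unitary, and $X^0=V^*$ satisfies \eqref{eq:R2}. Comparing coefficients in $\beta(e_j^*)=\beta(e_j)^*$ yields $v_{ij}^*=\kappa_j\kappa_i^{-1}v_{\bar i\bar j}$, which is \eqref{eq:R1} for $X^0$.
\end{proof}

\subsection{Failure of admissibility}

We need two known facts.

First, an algebraic quantum group $\cB$ completes to a LCQG $\mathbb H$ \cite{KVD}. The universal $C^*$-algebra $C_0^{\mathrm u}(\mathbb H)$ is the enveloping $C^*$-algebra of $\cB$. Its scaling group $\tau$ satisfies $\tau_{-\mathrm i}=S^2$ on $\cB$ \cite{Kus1,Kus2}. In particular, $S^2(b)=\lambda b$ with $\lambda>0$ implies $\tau_t(b)=\lambda^{\mathrm it}b$.

Second, let $\G$ be the dual of $\mathbb H$. Non-degenerate $*$-homomorphisms $\pi:C_0^{\mathrm u}(\mathbb H)\to M_n$ correspond to $n$-dimensional unitary co-representations $u$ of $\G$. By \cite[Proposition 3.2]{DDS}, if $u$ is admissible, then there are automorphisms $\vartheta_t$ of $M_n$ with $\pi\tau_t=\vartheta_t\pi$.

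\begin{proof}[Proof of Theorem \ref{thm:counter}]
Apply Theorem \ref{thm:aqg} to the model of Lemma \ref{lem:model}. Let $u$ be the co-representation of $\G$ that corresponds to $\pi$. It is two-dimensional, and it is irreducible because $\pi(\cD)=M_2$.

Suppose that $u$ is admissible. As $\tau_t$ fixes $\cD$ pointwise, $\vartheta_t=\id$. Hence $\pi(x_{ij})=0$, that is, $v_{ji}=0$, whenever $\kappa_i\ne\kappa_j$. By \eqref{eq:kappa}, it follows that $\beta(y)$ commutes with $\iota(g)\ot1$ whenever $y\in\cL$ commutes with $\iota(g)$.

Take the central element $y=1\ot p_0$. Since $g$ is central in $D$, the unitary $\Omega'$ commutes with $\iota(g)\ot1$. Therefore $1\ot\gamma_q(p_0)$ commutes with $\iota(g)\ot1$. Applying $\pi_1$ to the middle leg, we find that
\[
1\ot e\quad\text{commutes with}\quad\bigl(g_0e+g_2(1-e)\bigr)\ot1.
\]
But $g_0=1$ and $g_2=3/(q^{-2}+1+q^2)<1$. So the projections $1\ot e$ and $e\ot1$ commute, which contradicts \eqref{eq:Jones}.
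\end{proof}

\appendix
\section{The quantum group of a datum}

We prove Theorem \ref{thm:aqg}. Relation \eqref{eq:R1} is that of a free orthogonal quantum group \cite{VDW}, and \eqref{eq:R2} supplies local finiteness. The construction is related to the quantum automorphism groups of locally finite structures of Rollier and Vaes \cite{RoV} and Rollier \cite{Rol}, but does not use their results.

\begin{proof}[Proof of Theorem \ref{thm:aqg}]
\emph{Step 1: the universal model.}
Let $(\rho,X)$ be the direct sum of one model from each unitary equivalence class of models on separable spaces. Let $\cB$ be the algebra generated by the $x_{ij}$. It is a $*$-algebra by \eqref{eq:R1}. Let $B$ be the von Neumann algebra generated by $\cB$ and $\rho(K)$.

Every model is a direct sum of separable ones. It is therefore the image of $(\rho,X)$ under a normal unital $*$-homomorphism defined on $B$. Applied to $(\pi_1,X^0)$, this gives $\pi$.

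If $(\rho',X')$ and $(\rho'',X'')$ are models, then so is $(\rho'\ot\rho'',X'_{12}X''_{13})$. Thus $B$ is a Hopf--von Neumann algebra with $\Delta(\rho(s))=\rho(s)\ot\rho(s)$, and $X$ is a unitary co-representation of it. The pair $(\pi_0,1)$ is a model, and every $\pi_k$ with $k\ge1$ occurs in a tensor power of $\pi_1$. So $\rho$ embeds $D$ in $B$, and we omit $\rho$ from the notation.

\emph{Step 2: local finiteness.}
Integrating \eqref{eq:R2} gives
\[
X^*(\ell(p_0)\ot1)X=\int_K\ell(s)\ot s\,ds.
\]
The entries on the left lie in $\cB$, because $\ell(p_0)$ is diagonal and has finite rank. The entries on the right span $\cD$. Hence $\cD\subseteq\cB$.

Next, rewrite \eqref{eq:R2} as
\begin{equation}\label{eq:R2'}
X(1\ot s)=(\ell(s)\ot1)X(\ell(s)^*\ot1).
\end{equation}
This shows that $x_{ij}p_n=0$ unless $|k(i)-k(j)|\le n\le k(i)+k(j)$. By \eqref{eq:R1}, $p_nx_{ij}=0$ unless the same inequalities hold for $\bar i,\bar j$. So the finite sums of the $p_n$ are local units for $\cB$. Moreover, the map $i\mapsto k(i)$ is finite-to-one. Hence, for $c\in\cB$, the matrices $(x_{ij}c)$ and $(cx_{ij})$ have finitely many non-zero entries in each row and each column.

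By induction, the same is true for every tensor power $Y=(y_{ij})$ of $X$. The entries of these powers span $\cB$, and $\Delta(y_{ij})=\sum_ky_{ik}\ot y_{kj}$. Thus $\Delta(\cB)(1\ot\cB)$ and $(\cB\ot1)\Delta(\cB)$ lie in $\cB\odot\cB$.

\emph{Step 3: the antipode.}
The diagonal operator $(\kappa_i)$ commutes with $\ell$. So multiplying $x_{ij}$ by $(\kappa_i/\kappa_j)^{\mathrm it}$ produces another model. This gives a one-parameter group of automorphisms of $B$ that fixes $D$. Its eigenspaces grade $\cB$. Therefore $\cB$ has an algebra automorphism $T$ that fixes $\cD$ and satisfies $T(x_{ij})=\kappa_j\kappa_i^{-1}x_{ij}$.

Let $\top$ denote transposition, which maps operators on $\mathcal V$ to operators on the conjugate space. Put $\rho'(s)=(s^{-1})^\top$ and
\[
x'_{ij}=x_{\bar j\bar i}^\top=\kappa_i\kappa_j^{-1}(x_{ji}^*)^\top.
\]
The first expression shows that $X'$ is unitary and satisfies \eqref{eq:R1}. The second, together with the adjoint of \eqref{eq:R2'}, shows that $(\rho',X')$ satisfies \eqref{eq:R2'}. So $(\rho',X')$ is a model. Consequently, $B$ has an involutive $*$-anti-automorphism $R$ with $R(x_{ij})=x_{\bar j\bar i}$ and $R(s)=s^{-1}$.

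Now $S:=RT$ is a bijective anti-homomorphism of $\cB$ with $S(x_{ij})=x_{ji}^*$. Hence $S(y_{ij})=y_{ji}^*$ for every tensor power $Y$. The map $b\ot c\mapsto(\id\ot S)\bigl((1\ot S^{-1}c)\Delta(b)\bigr)$ sends $y_{ij}\ot c$ to $\sum_ky_{ik}\ot y_{jk}^*c$. Since $Y$ is unitary, it is the inverse of $b\ot c\mapsto\Delta(b)(1\ot c)$. In the same way, $c\ot b\mapsto(c\ot1)\Delta(b)$ is bijective. Thus $\cB$ is a multiplier Hopf $*$-algebra with antipode $S$. The formulas for $S^2$ follow from $S^2=T^2$.

\emph{Step 4: the invariant functional.}
We have $\Delta(p_0)(1\ot p_0)=p_0\ot p_0$. So the normal states $\theta$ of $B$ with $\theta(p_0)=1$ form a convex set $\Sigma$ that is closed under convolution. Apply Lemma \ref{lem:AB} to $\Sigma$ and the tensor powers of $X$. Then $h(b):=\lim_\nu m_\nu(b)$ exists for all $b\in\cB$. It satisfies $h(b)=h(bp_0)$ and $h(y_{ij})=(P_Y)_{ij}$. Define $\Phi:\cB\to\cB$ by
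\[
\Phi(b):=(\id\ot h)\bigl(\Delta(b)(1\ot p_0)\bigr)=\lim_\nu(\id\ot m_\nu)\Delta(b).
\]
Then $\Phi(b^*b)\ge0$ and $\Phi(p_0)=p_0$. We claim that $\Phi(\cB)\subseteq\cD$.

Let $\xi$ be the $j$th column of $P_Y$. It has finite support, since $\xi_k=h(y_{kj}p_0)$. Also $b:=\Phi(y_{ij})=\sum_ky_{ik}\xi_k$. The vector $\xi$ is fixed by $Y_\theta$ for every vector state $\theta$ supported under $p_0$. As $Y$ is unitary, this forces $Y(\xi\ot p_0)=\xi\ot p_0$. Applying $\Delta$ and multiplying by $Y_{12}^*$ gives
\[
Y_{13}(\xi\ot\Delta(p_0))=Y_{12}^*(\xi\ot\Delta(p_0)).
\]
The $i$th coordinate of this identity is
\[
(1\ot b)\Delta(p_0)=(b'\ot1)\Delta(p_0),\qquad b':=\sum_ky_{ki}^*\xi_k.
\]
The right side lies in $B\vot D$. Therefore $b\,(\theta\ot\id)\Delta(p_0)\in D$ for every $\theta\in B_*$. The elements $(\theta\ot\id)\Delta(p_0)=\int_K\theta(s)s\,ds$ include all of $\cD$, and in particular a local unit for $b$. Hence $b\in\cD$, as claimed.

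It follows that $\varphi:=\Tr\circ\,\Phi$ is a positive functional on $\cB$ with $\varphi(p_0)=1$. For $c\in\cB$ we have
\[
(\id\ot\Phi)\bigl((c\ot1)\Delta(y_{ij})\bigr)=\sum_kcy_{ik}\ot\Phi(y_{kj})=(c\ot1)\Delta(\Phi(y_{ij})).
\]
Since $\Tr$ is left invariant on $\cD$, we conclude that $(\id\ot\varphi)((c\ot1)\Delta(b))=\varphi(b)c$ for all $b,c\in\cB$. So $\varphi$ is left invariant, and $\cB$ is an algebraic quantum group.
\end{proof}

\end{document}
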